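# A short proof of the reflection equation for vector solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caudrelier and Zhang proved that the map describing the reflection of a Manakov soliton at an integrable boundary is involutive and satisfies the set-theoretical reflection equation. We give a self-contained proof by elementary linear algebra. One matrix polynomial is unchanged by collisions and reflections, and the polarizations can be read off from its kernels. The Yang–Baxter equation is not used; it follows from the same argument.

## 1. The theorem

Points of $\mathbb{CP}^{n-1}$ are lines $p\subset\mathbb C^n$. We write $\Pi_p$ for the orthogonal projector onto $p$, and $Mp$ for the image of $p$ under a matrix $M$. A bar denotes complex conjugation and a star the adjoint. Scalars are identified with scalar matrices.

The Manakov collision map is $\mathcal R(k,l)(p,q)=(p',q')$, where

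$$
p'=\Big(1+\Big(\frac{\bar k-l}{\bar k-\bar l}-1\Big)\Pi_q\Big)p,
\qquad
q'=\Big(1+\Big(\frac{l-\bar k}{l-k}-1\Big)\Pi_p\Big)q. \tag{1}
$$

Fix a matrix $m$ with $m=m^*=m^{-1}$. The reflection map is $\mathcal B(k)p=\hat p$, where

$$
\hat p=\Big(1+\frac{k-\bar k}{k+\bar k}\,\Pi_p\Big)mp. \tag{2}
$$

This covers both families in [1]. Mixed Dirichlet–Neumann conditions give $m=U^*\operatorname{diag}(\pm1,\dots,\pm1)U$ with $U$ unitary. Robin conditions give a nonzero scalar depending on $k$, which acts on lines as $m=1$.

Let $\tau(p,q)=(q,p)$. Put $\mathcal R_{12}=\mathcal R$ and $\mathcal R_{21}(k,l)=\tau\mathcal R(k,l)\tau$, and let $\mathcal B_j$ act as $\mathcal B$ on the $j$-th factor. Call $k_1,\dots,k_N\in\mathbb C$ *admissible* if

$$
k_j\notin i\mathbb R\ \text{ for all } j,
\qquad
k_h\notin\{\pm k_j,\pm\bar k_j\}\ \text{ for } h\ne j.
$$

For $N=2$ this says exactly that all the matrices from (1) and (2) that occur in (3) below are defined and invertible. The soliton parameters of [1] satisfy $0<\operatorname{Re}k_1<\dots<\operatorname{Re}k_N$, so they are admissible.

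**Theorem 1** (Caudrelier–Zhang [1, Theorem 3.3]). *For admissible $k_1,k_2$, the identity*

$$
\begin{aligned}
&\mathcal B_1(k_1)\,\mathcal R_{21}(-\bar k_2,k_1)\,\mathcal B_2(k_2)\,\mathcal R_{12}(k_1,k_2)\\
&\qquad=\mathcal R_{21}(-\bar k_2,-\bar k_1)\,\mathcal B_2(k_2)\,\mathcal R_{12}(-\bar k_1,k_2)\,\mathcal B_1(k_1)
\end{aligned} \tag{3}
$$

*holds on $\mathbb{CP}^{n-1}\times\mathbb{CP}^{n-1}$. Moreover, $\mathcal B(-\bar k)\mathcal B(k)=\mathrm{Id}$ for all $k\notin i\mathbb R$.*

It is no harder to treat any number of solitons. A *soliton* is a pair $(p,k)$. A *configuration* is a list $((p_1,k_1),\dots,(p_N,k_N))$ with admissible parameters. There are two kinds of *moves*:

- The collision $r_j$ replaces the entries $(p,k),(q,l)$ in positions $j,j+1$ by $(q',l),(p',k)$.
- The reflection $b$ replaces the first entry $(p,k)$ by $(\hat p,-\bar k)$.

Moves preserve admissibility and are continuous. They act on the parameter list by signed permutations, where a change of sign means $k\mapsto-\bar k$.

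**Theorem 2.** *Two sequences of moves that induce the same signed permutation define the same map on configurations.*

Theorem 1 is a special case. Take $N=2$, write $r=r_1$, and let each parameter travel with its line. Then

$$
\mathcal R_{12}=\tau r,\qquad \mathcal R_{21}=r\tau,\qquad \mathcal B_1=b,\qquad \mathcal B_2=\tau b\tau .
$$

So (3) reads $brbr=rbrb$, and both sides send $(k_1,k_2)$ to $(-\bar k_1,-\bar k_2)$. Involutivity is the case $N=1$, where $b^2$ fixes the parameter.

## 2. Earlier proofs, and what is new

I know of two earlier proofs of Theorem 1.

- **Caudrelier and Zhang [1]** add a mirror image of each soliton and obtain (3) from a four-soliton consequence of the Yang–Baxter equation. They derive that equation from the dressing method for a Riemann–Hilbert problem. They must also show that mirror symmetry persists through the intermediate collisions [1, Proposition 3.2 and Appendix B].
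- **Li and Caudrelier [2]** treat projectors of any rank and also study the Poisson geometry of the maps. As they explain in their introduction, their proof of the reflection equation combines the mirror-image argument with a partial action of the rational loop group. That action comes from Li's refactorization theorem [3], quoted as [2, Theorem 2.5].

What is new here is the proof. It replaces the doubled system by a single conserved polynomial. It needs no Yang–Baxter equation, no four-soliton identity, no tracking of mirror symmetry through successive collisions, and no Riemann–Hilbert or loop-group factorization theorem. A mirror image appears once, for a single soliton. I do not claim Theorem 2 as a new statement: it is the factorization property that [1] expresses through the Yang–Baxter and reflection equations.

The ingredients have well-known sources.

- Lemma 1 is a polynomial form of the permutability formula for dressing factors; see Terng and Uhlenbeck [4] and [2, Theorem 2.2].
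- The conserved polynomial is a version of Sklyanin's double-row monodromy matrix [5].
- Deducing the Yang–Baxter equation from uniqueness of a matrix factorization is standard [6, 7]. Lemma 3 recovers factors from kernels as in Odesskii [6, Proposition 1].

To my knowledge these have not previously been combined to prove Theorem 1. No result from these papers is assumed below.

## 3. Proof of Theorem 2

The *matrix of a soliton* $(p,k)$ is

$$
X=k\,\Pi_p+\bar k\,(1-\Pi_p).
$$

It acts as $k$ on $p$ and as $\bar k$ on $p^\perp$, so

$$
X+X^*=k+\bar k,\qquad XX^*=X^*X=|k|^2. \tag{4}
$$

Let $Y$ be the matrix of $(q,l)$. After clearing denominators, (1) and (2) become

$$
p'=(Y-\bar k)p,\qquad q'=(l-X^*)q,\qquad \hat p=(X+k)mp. \tag{5}
$$

To a configuration whose solitons have matrices $X_1,\dots,X_N$, attach the polynomial

$$
T(z)=(z+X_N)\cdots(z+X_1)\;m\;(z-X_1^*)\cdots(z-X_N^*). \tag{6}
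$$

### Collisions preserve $T$

**Lemma 1.** *Let $k\notin\{l,\bar l\}$ and put $D=Y-X^*$. Then $p'=Dp$ and $q'=Dq$. The matrices $X',Y'$ of $(p',k),(q',l)$ satisfy*

$$
(z+X')(z+Y')=(z+Y)(z+X)\qquad\text{for all } z\in\mathbb C. \tag{7}
$$

*Proof.* The matrix $D$ agrees with $Y-\bar k$ on $p$ and with $Y-k$ on $p^\perp$. By (4) applied to $Y$,

$$
(Y-\bar k)^*(Y-k)=(\bar l-k)(l-k),
$$

which is a nonzero scalar. Hence $Y-\bar k$ and $Y-k$ are invertible, and $(Y-\bar k)p$ is orthogonal to $(Y-k)p^\perp$. So $D$ maps $p$ onto $p'$ and $p^\perp$ onto $(p')^\perp$. Therefore $D$ is invertible and $X'=DXD^{-1}$.

Likewise, $D$ agrees with $l-X^*$ on $q$ and with $\bar l-X^*$ on $q^\perp$, and

$$
(l-X^*)^*(\bar l-X^*)=(\bar l-k)(\bar l-\bar k)\ne0 .
$$

So $Dq=q'$ and $Y'=DYD^{-1}$.

By (4), the matrix $D=X+Y-(k+\bar k)$ commutes with $X+Y$, and

$$
DXY=YXY-|k|^2Y=YXD .
$$

Thus $X'+Y'=X+Y$ and $X'Y'=YX$, which is (7). ∎

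Replacing $z$ by $-\bar z$ in (7) and taking adjoints gives

$$
(z-Y'^*)(z-X'^*)=(z-X^*)(z-Y^*).
$$

So each $r_j$ preserves the products on both sides of $m$ in (6).

### Reflections preserve $T$

**Lemma 2.** *Let $k\notin i\mathbb R$, and let $\hat X$ be the matrix of $(\hat p,-\bar k)$. Then*

$$
(z+\hat X)\,m\,(z-\hat X^*)=(z+X)\,m\,(z-X^*).
$$

*Proof.* Call $(mp,-\bar k)$ the *mirror image* of $(p,k)$. Its matrix is $-mX^*m$. Since $-\bar k\notin\{k,\bar k\}$, Lemma 1 applies to the ordered pair $(mp,-\bar k),\,(p,k)$. For this pair $D=X+mXm$, which commutes with $m$.

By (5), the two outgoing lines are

$$
Dmp=(X+k)mp=\hat p,\qquad Dp=mDmp=m\hat p .
$$

So the outgoing solitons are $(\hat p,-\bar k)$ and its mirror image $(m\hat p,k)$. Equation (7) becomes

$$
(z+\hat X)(z-m\hat X^*m)=(z+X)(z-mX^*m).
$$

Multiply on the right by $m$. ∎

So $b$ preserves the product of the three middle factors in (6).

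### $T$ determines the lines

**Lemma 3.** *A configuration with non-real parameters is determined by $T$ and the list $(k_1,\dots,k_N)$.*

*Proof.* Put $z=\bar k_N$ in (6). The eigenvalues of $X_j$ and $X_j^*$ lie in $\{k_j,\bar k_j\}$, so by admissibility every factor but the last is invertible. The last factor is $(\bar k_N-k_N)(1-\Pi_{p_N})$. Hence

$$
p_N=\ker T(\bar k_N).
$$

This determines $X_N$. Cancel the two outer factors of (6), which are invertible for all but finitely many $z$. What remains is the polynomial of the first $N-1$ solitons, and we repeat the argument. ∎

### Conclusion

Apply two sequences of moves with the same signed permutation to a configuration with non-real parameters. The two results have the same parameter list. By Lemmas 1 and 2 they have the same $T$. By Lemma 3 they are equal.

Configurations with non-real parameters are dense and the moves are continuous, so the two maps agree on all configurations. This proves Theorem 2, and with it Theorem 1. ∎

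## 4. Remarks

**The Yang–Baxter equation.** Theorem 2 also gives $r_1^2=\mathrm{Id}$ and $r_1r_2r_1=r_2r_1r_2$. These are reversibility and the Yang–Baxter equation for $\mathcal R$ at admissible parameters.

**Higher rank.** The proof never uses $\dim p_j=1$. Both theorems hold, with the same proof, for subspaces $p_j\subset\mathbb C^n$ of arbitrary and possibly different dimensions. This includes the setting of higher-rank projectors considered in [2].

**Non-admissible parameters.** Nothing is lost by assuming admissibility in Theorem 1. If some $k_j\in i\mathbb R$, or if $k_1\in\{k_2,-\bar k_2\}$, a denominator vanishes and (3) has no meaning. In the remaining cases $k_1\in\{\bar k_2,-k_2\}$, and some collision map in (3) is undefined at $p=q$. Identity (3) then still holds, by continuity, at every point where both sides are defined.
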